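\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf A short proof that the high temperature Ising model on the triangular lattice is a critical percolation model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give each cluster of the subcritical FK--Ising model on the triangular lattice the spin $+1$ with probability $r$, and the spin $-1$ otherwise. B\'alint, Camia and Meester proved that the resulting site percolation model has a sharp phase transition at $r=1/2$, where it coincides with the Ising model. We give a short proof of their theorem at every $\beta<\beta_c$, including the exponential tail of the cluster size for $r<1/2$. It needs no Russo--Seymour--Welsh estimates, lowest crossings or coarse graining.

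For $r<1/2$ the $+1$ spins are dominated by those of an independently thinned Ising model. An elementary inequality bounds the covariances of an increasing event with the Ising spins by its derivative in the thinning parameter. The OSSS inequality, whose proof is included, then turns the absence of percolation at $r=1/2$ into exponential decay.
\end{abstract}

\section{Introduction and motivation}

At infinite temperature, the Ising model on the triangular lattice $\T$ is critical site percolation. Its spin clusters are expected to keep the same large-scale behaviour at every $\beta<\beta_c$. B\'alint, Camia and Meester \cite{BCM} proved a result in this direction. They placed the Ising model in a one-parameter family of Divide and Colour models (see \cite{Hag,BCM09}), and showed that it sits exactly at the percolation threshold of the family.

Their proof follows Kesten's strategy of finding many pivotal objects along a lowest crossing. It uses Higuchi's Russo--Seymour--Welsh (RSW) theory for Ising percolation and a modified form of his estimate on cut points \cite{Hig1,Hig2}. Three comparison lemmas deal with the conditioning on the lowest crossing. A finite size criterion then gives percolation, and the exponential tail is obtained by adapting an argument from \cite{BR}. We do not know of a later, simpler proof of their theorem.

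For the Ising model in an external field, Higuchi's sharpness theorem was reproved by van den Berg \cite{vdB}, and Graham and Grimmett \cite{GG} obtained sharp thresholds for box crossings in that model and in coloured random-cluster models. Duminil-Copin, Raoufi and Tassion \cite{DRT} then gave a general route to sharpness, by extending the OSSS inequality \cite{OSSS} to monotonic measures. Hutchcroft \cite{Hut} adapted it to cluster volumes, and \cite{HM} is a recent application to dependent percolation. The inequality of \cite{DRT} bounds a sum of covariances from below. This sum is the derivative with respect to an external field, whereas the derivative in the Divide and Colour parameter counts pivotal clusters.

We bridge this gap with two short lemmas. Lemma~\ref{thin} replaces the colouring of clusters by an independent deletion of vertices. Lemma~\ref{covpiv} shows that, at high temperature, the sum of covariances is at most a constant times the expected number of pivotal vertices. These two lemmas are our contribution. The remaining steps follow \cite{DRT,Hut} and classical planar arguments, and we prove them in full. No result from \cite{BCM,BCM09,Hig1,Hig2} is used.

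\section{Main results}\label{main}

Fix $0\le\beta<\beta_c$ and put $p=1-e^{-\beta}$. As in \cite{BCM}, the Ising model is normalised so that each edge with equal spins at its ends has weight $e^{\beta}$. Let $\mu$ be its unique Gibbs measure on $\T$ in zero field.

Sample an edge configuration $\eta$ from the random-cluster measure with parameters $p$ and $q=2$. Its components, the \emph{FK clusters}, are a.s.\ finite. Independently for different FK clusters, give all vertices of a cluster the spin $+1$ with probability $r$ and the spin $-1$ with probability $1-r$. Write $\Pb_{\beta,r}$ for the joint law of edges and spins. For $r=1/2$ the spins have law $\mu$.

A \emph{$(+)$-cluster} is a connected component of the set of vertices with spin $+1$. We define $(-)$-clusters, and paths and circuits of either sign, in the same way. Let $C^+$ be the $(+)$-cluster of the origin, which is empty if the origin has spin $-1$, and set
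\[
\Theta(\beta,r)=\Pb_{\beta,r}(|C^+|=\infty),\qquad r_c(\beta)=\sup\{r:\Theta(\beta,r)=0\}.
\]

\begin{Theorem}[B\'alint, Camia and Meester \cite{BCM}]\label{rc}
Let $\beta<\beta_c$. Then $r_c(\beta)=1/2$, and the following statements hold.
\begin{itemize}
\item For $r<1/2$ there is $a>0$ such that $\Pb_{\beta,r}(|C^+|\ge n)\le 2e^{-an}$ for all $n\ge1$.
\item For $r=1/2$ the cluster $C^+$ is a.s.\ finite, and $|C^+|$ has infinite mean.
\item For $r>1/2$ there is a.s.\ exactly one infinite $(+)$-cluster.
\end{itemize}
\end{Theorem}

We deduce the first statement from a result about the Ising model alone. For $s\in[0,1]$, let $\Q_s$ be the law of a pair $(\sigma,\xi)$, where $\sigma$ has law $\mu$ and the $\xi_x$ are i.i.d.\ Bernoulli$(s)$ variables independent of $\sigma$. Call a vertex $x$ \emph{open} if $\sigma_x=+1$ and $\xi_x=1$. Let $C_x$ be the component of open vertices containing $x$ (empty if $x$ is not open), and let $C=C_0$.

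\begin{Theorem}\label{thinned}
For $\beta<\beta_c$ and $s<1$ there is $a>0$ such that $\Q_s(|C|\ge n)\le 2e^{-an}$ for all $n\ge1$.
\end{Theorem}

Section~\ref{prelim} lists the standard facts that we use and proves the OSSS inequality. Section~\ref{dom} describes the strategy and contains the two main lemmas. Both theorems are proved in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and definitions}

We use lattice coordinates $(k,\ell)$ along two axes at angle $\pi/3$, and write $d$ for the graph distance. Put
\[
B(x,n)=\{y:d(x,y)\le n\},\qquad S(x,n)=\{y:d(x,y)=n\}.
\]
For $n\ge1$, the set $S(x,n)$ is the boundary of a regular hexagon and has $6n$ vertices. Sums over vertices run over all of $\T$ unless a range is given.

We write $\mu(F)$ for the mean of $F$ under $\mu$, and $\E_s$ and $\Cov_s$ for mean and covariance under $\Q_s$. A function is \emph{local} if it depends on finitely many coordinates. For a function $F$ of the spins, $\nabla_xF$ is the value of $F$ with $\sigma_x$ set to $+1$ minus its value with $\sigma_x$ set to $-1$.

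\subsection{Preliminary results}

We take the following facts as known. General references for (F1)--(F3) are \cite{FV,G06}.

\begin{itemize}
\item[(F1)] The measure $\mu$ is a Markov field. It is invariant under lattice symmetries and under $\sigma\mapsto-\sigma$, and it is ergodic under translations. It has \emph{finite energy}: given the spins outside a finite set $W$, each configuration on $W$ has probability at least $\kappa^{|W|}$, where $\kappa=(1+e^{6\beta})^{-1}$.

\item[(F2)] Bounded increasing functions are nonnegatively correlated under $\mu$ (the FKG inequality). If $W$ is finite or cofinite, then $\mu(\sigma_x=+1\mid\sigma_y,\,y\in W)$ is increasing in the spins on $W$.

\item[(F3)] (Edwards--Sokal \cite{ES}.) Under $\Pb_{\beta,1/2}$, given the spins, the edges whose ends have equal spins are present in $\eta$ independently with probability $p$. All other edges are absent.

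\item[(F4)] Let $m_L$ be the mean of $\sigma_0$ in the Ising model on $B(0,L)$ with $+1$ boundary condition. Then $m_L$ decays exponentially in $L$. This is the sharpness of the \emph{magnetic} transition, which goes back to \cite{ABF}; for this form see \cite[Theorem~1.2]{DRT} with $q=2$.

\item[(F5)] (Burton--Keane \cite{BK}.) Under a translation invariant measure with finite energy, such as $\mu$, there is a.s.\ at most one infinite $(+)$-cluster.

\item[(F6)] (Self-matching of $\T$; see \cite[Chapter~2]{Kes}.) The rhombus $[0,n]^2$ contains either a left--right $(+)$-crossing or a top--bottom $(-)$-crossing, but not both. If all clusters of one sign are finite, then every ball is surrounded by a circuit of the other sign.
\end{itemize}

By (F1) and (F2), the conditional mean of $\sigma_x$ given the spins outside $B(x,L)$ lies in $[-m_L,m_L]$. In particular $\mu(\sigma_x\sigma_y)\le m_{d(x,y)-1}$ for $x\ne y$, so (F4) gives
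\begin{equation}\label{susc}
\sum_x\mu(\sigma_x\sigma_0)<\infty .
\end{equation}

We also use a familiar consequence of the FKG inequality, as in Newman \cite{New}.

\begin{Lemma}\label{newman}
Let $F$ be local and increasing. If $H$ depends only on the spins in a finite set $W$ and $|H|\le m$, then
\[
\Cov_\mu(F,H)\le m\sum_{y\in W}\Cov_\mu(F,\sigma_y).
\]
\end{Lemma}

\begin{proof}
Flipping one spin changes $H$ by at most $2m$. So $m\sum_{y\in W}\sigma_y-H$ is increasing, and its covariance with $F$ is nonnegative.
\end{proof}

\subsection{Decision trees}

Let $I$ be a finite set. A strictly positive probability measure $\pi$ on $\{0,1\}^I$ is \emph{monotonic} if $\pi(\omega_i=1\mid\omega_j,\,j\in J)$ is increasing in $(\omega_j)_{j\in J}$ for all $i\in I$ and $J\subset I$. A \emph{decision tree} queries coordinates one at a time, using the previous answers to choose the next query or to halt. It \emph{computes} $g$ if its answers always determine the value of $g$.

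The next lemma is the OSSS inequality of \cite{DRT}, in the two-function form of \cite[Theorem~2.2]{Hut}. The proof is that of \cite{DRT}, slightly shortened.

\begin{Lemma}\label{osss}
Let $\pi$ be monotonic, let $f$ be increasing, and let $g:\{0,1\}^I\to[0,1]$ be computed by a decision tree that queries $i$ with $\pi$-probability $\delta_i$. Then
\[
\Cov_\pi(f,g)\le\sum_{i\in I}\delta_i\Cov_\pi(f,\omega_i).
\]
\end{Lemma}

\begin{proof}
Let $N=|I|$. From an ordering $(i_1,\dots,i_N)$ of $I$ and an input $u\in[0,1]^N$, build a configuration as follows. At step $t$, give $i_t$ the value $1$ if $u_t$ exceeds the conditional $\pi$-probability of $\{\omega_{i_t}=0\}$ given the values already assigned, and the value $0$ otherwise. For a fixed ordering, the output is increasing in $u$, by monotonicity. Suppose that each $u_t$ is uniform and independent of $(i_1,\dots,i_t,u_1,\dots,u_{t-1})$. Then the output has law $\pi$, even if the ordering is random. Indeed, the conditional $\pi$-probability of any fixed configuration, given the values assigned so far, is a martingale.

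Let $U_1,\dots,U_N,U'_1,\dots,U'_N$ be independent and uniform on $[0,1]$, and let $\U_t$ be generated by $U_1,\dots,U_t$. Run the tree, producing its answers from $U$ by the rule above. After it halts, say after $\tau$ queries, list the remaining coordinates in a fixed order. This defines an ordering for which $i_t$ and $\{\tau\ge t\}$ are $\U_{t-1}$-measurable. With this ordering, let $Y^t$ be the output for the input $(U'_1,\dots,U'_t,U_{t+1},\dots,U_N)$. By the first paragraph,
\begin{equation}\label{law}
\text{given $\U_t$, the configuration $Y^t$ has law $\pi$.}
\end{equation}
Since $g(Y^0)\one_{\{\tau=t\}}$ is $\U_t$-measurable, \eqref{law} gives $\E[g(Y^0)f(Y^\tau)]=\pi(g)\pi(f)$. Hence
\begin{equation}\label{tele}
\Cov_\pi(f,g)=\E\bigl[g(Y^0)\bigl(f(Y^0)-f(Y^\tau)\bigr)\bigr]
\le\sum_{t=1}^N\E\bigl[\one_{\{\tau\ge t\}}\bigl(f(Y^{t-1})-f(Y^t)\bigr)^+\bigr].
\end{equation}

Fix $t$, and write $i=i_t$ and $Z=Y^{t-1}_i$. The inputs for $Y^{t-1}$ and $Y^t$ differ only in position $t$. So the two configurations are ordered, and they are equal if they agree at $i$. Therefore
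\[
\bigl(f(Y^{t-1})-f(Y^t)\bigr)^+=f(Y^{t-1})Z-f(Y^t)Z .
\]
Given $\U_{t-1}$, the first term has mean $\pi(f\omega_i)$, by \eqref{law}. Given all of $U$, both $f(Y^t)$ and $Z$ are increasing in $U'$, so they are nonnegatively correlated by Harris' inequality. Also $\E[Z\mid U]=\E[Z\mid\U_t]$. Thus
\[
\E[f(Y^t)Z\mid\U_t]\ge\E[f(Y^t)\mid\U_t]\,\E[Z\mid\U_t]=\pi(f)\,\E[Z\mid\U_t],
\]
and so $\E[f(Y^t)Z\mid\U_{t-1}]\ge\pi(f)\pi(\omega_i)$. The $t$-th term in \eqref{tele} is therefore at most $\E[\one_{\{\tau\ge t\}}\Cov_\pi(f,\omega_{i_t})]$. Summing over $t$ proves the lemma.
\end{proof}

\section{Domination lemmas}\label{dom}

\subsection{Strategy of the proof of Theorem \ref{rc}}

The main task is the exponential tail for $r<1/2$, since the case $r>1/2$ follows from it by planarity. Lowering $r$ from $1/2$ turns some FK clusters from $+1$ to $-1$. We keep track only of those that consist of a single vertex. This reduces the problem to the thinned model $\Q_s$ with $s<1$.

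The pair $(\sigma,\xi)$ is monotonic, so Lemma~\ref{osss} applies to it. The resulting bound contains covariances with both $\sigma$ and $\xi$, while Russo's formula in $s$ accounts only for those with $\xi$. To control the others, we split each spin into a local fluctuation and its conditional mean given the spins outside a ball. The fluctuation is controlled by pivotal vertices in the ball. The conditional mean contributes a small multiple of the very sum that we are estimating, and can be absorbed.

\subsection{Thinning the $+1$ spins}

\begin{Lemma}\label{thin}
Let $r<1/2$ and $s=1-(1-2r)(1-\sqrt p\,)^6$, so that $s<1$. There is a coupling of $\Pb_{\beta,r}$ and $\Q_s$ in which every vertex with spin $+1$ in the first model is open in the second.
\end{Lemma}

\begin{proof}
Take the following independent objects:
\begin{itemize}
\item a configuration $\sigma$ with law $\mu$;
\item a Bernoulli$(\sqrt p\,)$ variable $\alpha_{x,e}$ for each vertex $x$ and each edge $e$ at $x$;
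\item a Bernoulli$(2r)$ variable $b_x$ for each vertex $x$.
\end{itemize}
Put $e=xy$ in $\eta$ if and only if $\sigma_x=\sigma_y$ and $\alpha_{x,e}=\alpha_{y,e}=1$. By (F3), $(\eta,\sigma)$ has law $\Pb_{\beta,1/2}$. Fix an enumeration of the vertices, and give the spin $-1$ to every FK cluster whose first vertex $x$ has $b_x=0$. Call the resulting configuration $\sigma'$. Given $\eta$, the FK clusters have spin $+1$ in $\sigma'$ independently with probability $\frac12\cdot2r$. So $(\eta,\sigma')$ has law $\Pb_{\beta,r}$.

Set $\xi_x=0$ if $b_x$ and all six variables $\alpha_{x,e}$ vanish, and $\xi_x=1$ otherwise. The $\xi_x$ are i.i.d.\ Bernoulli$(s)$ and independent of $\sigma$. If $\xi_x=0$, then $\{x\}$ is an FK cluster and $\sigma'_x=-1$. Since also $\sigma'\le\sigma$, every $x$ with $\sigma'_x=+1$ is open.
\end{proof}

\subsection{Covariances are dominated by pivotal probabilities}

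The constant in the next lemma comes from a local modification, as in \cite{AG}. The choice of the radius $L$ is a finite size condition in the spirit of \cite{DS}.

\begin{Lemma}\label{covpiv}
There is $K=K(\beta)<\infty$ such that every local increasing function $F$ satisfies
\[
\sum_x\Cov_\mu(F,\sigma_x)\le K\sum_x\mu(\nabla_xF).
\]
\end{Lemma}

\begin{proof}
Call the left-hand side $\Gamma$. Its terms are nonnegative. It is finite by \eqref{susc} and Lemma~\ref{newman}, applied with $\sigma_x$ as the increasing function and $H=F$. By (F4) we may fix $L$ with $6(L+1)m_L\le1/2$. Let $v=|B(0,L)|$.

Fix $x$ and write $B=B(x,L)$. Let $M$ be the conditional mean of $\sigma_x$ given the spins outside $B$. It depends only on the spins in $S(x,L+1)$, and $|M|\le m_L$. So Lemma~\ref{newman} gives
\begin{equation}\label{far}
\Cov_\mu(F,M)\le m_L\sum_{y\in S(x,L+1)}\Cov_\mu(F,\sigma_y).
\end{equation}

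Let $F_+$ and $F_-$ be the values of $F$ when all spins in $B$ are set to $+1$ and to $-1$, respectively. The centred variable $\sigma_x-M$ is at most $2$, and it is orthogonal to $F_-$. Since $F_-\le F\le F_+$,
\[
\Cov_\mu(F,\sigma_x-M)=\mu\bigl((F-F_-)(\sigma_x-M)\bigr)\le2\mu(F_+-F_-).
\]
Raising the spins of $B$ one at a time expresses $F_+-F_-$ as a sum over $y\in B$ of terms $\nabla_yF$, each evaluated with a deterministic configuration on $B$. As $\nabla_yF\ge0$, finite energy shows that such a term has mean at most $\kappa^{-v}\mu(\nabla_yF)$. Thus
\begin{equation}\label{near}
\Cov_\mu(F,\sigma_x-M)\le2\kappa^{-v}\sum_{y\in B(x,L)}\mu(\nabla_yF).
\end{equation}

Add \eqref{far} and \eqref{near}, and sum over $x$. Each $y$ lies in $6(L+1)$ of the sets $S(x,L+1)$ and in $v$ of the balls $B(x,L)$. Hence
\[
\Gamma\le\tfrac12\Gamma+2v\kappa^{-v}\sum_y\mu(\nabla_yF),
\]
and we can take $K=4v\kappa^{-v}$.
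\end{proof}

\begin{Corollary}\label{russo}
Let $A$ be a local increasing event in the set of open vertices. With $K_1=(K+1)/\kappa$, we have for all $0<s<1$
\[
\sum_x\bigl(\Cov_s(\one_A,\sigma_x)+\Cov_s(\one_A,\xi_x)\bigr)\le K_1\,\frac{d}{ds}\Q_s(A).
\]
\end{Corollary}

\begin{proof}
Let $P_x$ be the event that $x$ is pivotal: $A$ occurs if $x$ is declared open, and fails if $x$ is declared not open. This event depends on neither $\sigma_x$ nor $\xi_x$. Russo's formula, applied conditionally on $\sigma$, and finite energy give
\[
\frac{d}{ds}\Q_s(A)=\sum_x\Q_s(P_x,\ \sigma_x=+1)\ge\kappa\sum_x\Q_s(P_x).
\]
Next, $\Cov_s(\one_A,\xi_x)=s(1-s)\,\Q_s(P_x,\ \sigma_x=+1)\le\Q_s(P_x)$. Finally, $F(\sigma)=\Q_s(A\mid\sigma)$ is local and increasing, with
\[
\Cov_\mu(F,\sigma_x)=\Cov_s(\one_A,\sigma_x)\qquad\text{and}\qquad\mu(\nabla_xF)=s\,\Q_s(P_x).
\]
So Lemma~\ref{covpiv} gives $\sum_x\Cov_s(\one_A,\sigma_x)\le K\sum_x\Q_s(P_x)$.
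\end{proof}

\section{Proofs of Theorems \ref{rc} and \ref{thinned}}\label{proofs}

We begin at the point $r=1/2$. Both arguments in the next proof are classical; the first is due to Zhang (see \cite[Section~11.3]{G99}).

\begin{Lemma}\label{crit}
Under $\mu$, the cluster $C^+$ is a.s.\ finite and $|C^+|$ has infinite mean.
\end{Lemma}

\begin{proof}
Suppose that $\mu(|C^+|=\infty)>0$. By ergodicity there is a.s.\ an infinite $(+)$-cluster. Number the sides of the hexagon $S(0,n+1)$ cyclically. Let $A_j^{\pm}$ be the event that an infinite self-avoiding $(\pm)$-path starts on side $j$ and avoids $B(0,n)$. One of the events $A_j^+$ occurs whenever an infinite $(+)$-cluster meets $B(0,n)$. By symmetry and the FKG inequality,
\[
\bigl(1-\mu(A_1^+)\bigr)^6\le\mu(\text{none of $A_1^+,\dots,A_6^+$ occurs})\longrightarrow0\qquad(n\to\infty).
\]
All the events $A_j^\pm$ have the same probability. So $A_1^+\cap A_2^-\cap A_3^+\cap A_4^-$ has positive probability for large $n$. This event depends only on spins outside $B(0,n)$. By finite energy, with positive probability it occurs and all spins in $B(0,n)$ are $-1$.

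In that case the two $(+)$-paths lie in different clusters. Indeed, a $(+)$-path joining their starting points would avoid $B(0,n)$. Closed up through the centre of the hexagon, it would form a Jordan curve enclosing one of the two infinite $(-)$-paths, which is impossible. This contradicts (F5).

By (F6) and the symmetries of $\mu$, the rhombus $[0,n-1]^2$ has a left--right $(+)$-crossing with probability $1/2$. On this event, one of the $n$ vertices of the left side lies in a $(+)$-cluster with at least $n$ vertices. Hence $\mu(|C^+|\ge n)\ge1/(2n)$, and these probabilities are not summable.
\end{proof}

For the thinned model, put
\[
\psi_n(s)=\Q_s(|C|\ge n),\qquad\chi_n(s)=1+\E_s\bigl[\min(|C|,n)\bigr].
\]
The function $\psi_n$ is an increasing polynomial in $s$, and $\chi_n(s)$ is increasing in both $s$ and $n$. The next proof uses a ghost field \cite{AB}, explored as in \cite{Hut}.

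\begin{Lemma}\label{step}
There is $c=c(\beta)>0$ such that, for all $n\ge1$ and $0\le t\le s\le1$,
\[
\psi_n(s-t)\le2\exp\bigl(-c\,t\,n/\chi_n(s)\bigr).
\]
\end{Lemma}

\begin{proof}
First fix $0<s<1$, and let $\Lambda=B(0,n)$. The increasing function $f=\one_{\{|C|\ge n\}}$ is the indicator that the open cluster of $0$ within $\Lambda$ has at least $n$ vertices. By (F1) and (F2), the joint law of the bits $(1+\sigma_x)/2$ and $\xi_x$, $x\in\Lambda$, is monotonic.

For $G\subset\Lambda$, let $g_G$ be the indicator that an open path in $\Lambda$ joins $0$ to $G$. It is computed by the tree that explores the open clusters in $\Lambda$ of all vertices of $G$, querying both bits at each vertex that it visits. This tree visits $x$ only if $x\in G$, or $C_y$ meets $G$ for one of the six neighbours $y$ of $x$.

Now let $G$ contain each vertex of $\Lambda$ with probability $1/n$, independently of each other and of $(\sigma,\xi)$. For every $y$, the probability that $C_y$ meets $G$ is at most
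\[
\E_s\bigl[\min(|C_y|/n,1)\bigr]=(\chi_n-1)/n .
\]
Averaging over $G$, we obtain three bounds:
\begin{itemize}
\item each vertex is visited with probability at most $1/n+6(\chi_n-1)/n\le6\chi_n/n$;
\item the mean of $g_G$ is at most $\chi_n/n$;
\item the mean of $fg_G$ is at least $\bigl(1-(1-1/n)^n\bigr)\psi_n\ge\psi_n/2$.
\end{itemize}
Apply Lemma~\ref{osss} for each fixed $G$, average over $G$, and use Corollary~\ref{russo}. Since all the covariances in that corollary are nonnegative, this gives
\[
\Bigl(\frac12-\frac{\chi_n}{n}\Bigr)\psi_n\le\frac{6\chi_n}{n}\,K_1\,\psi_n' .
\]
With $c=1/(12K_1)$, this says that $(\log\psi_n)'\ge c\,(n/\chi_n-2)$ on $(0,1)$.

Integrate over $(s-t,s)$, where $\chi_n\le\chi_n(s)$. The lemma follows because $\psi_n(s)\le1$ and $e^{2ct}\le e^{1/6}<2$.
\end{proof}

It remains to iterate this bound, in the manner of Menshikov \cite{Men}.

\begin{proof}[Proof of Theorem \ref{thinned}]
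Write $s=1-\delta$ with $\delta>0$. Under $\Q_1$ we have $C=C^+$, so Lemma~\ref{crit} implies that $\chi_N(1)/N\to0$. For an integer $N$ to be chosen, put $X=\chi_N(1)$ and $\lambda=N/X$. For $k\ge0$, define
\[
n_k=2^kN,\qquad t_k=\frac{\delta}{2(k+1)(k+2)},\qquad s_k=1-\sum_{j<k}t_j\ \ge\ 1-\frac\delta2,
\]
and
\[
\varepsilon_k=2^{k+1}\lambda\exp\bigl(-c\,t_k2^{k-1}\lambda\bigr).
\]
The inequality $e^{-y}\le2/y^2$ gives $\varepsilon_k\le16/(c^2t_k^22^k\lambda)$. Since $\lambda\to\infty$ as $N\to\infty$, we may fix $N$ so that $\sum_k\varepsilon_k\le1$.

We claim that
\begin{equation}\label{induct}
\chi_{n_k}(s_k)\le X\Bigl(1+\sum_{j<k}\varepsilon_j\Bigr)\le2X\qquad\text{for all }k\ge0 .
\end{equation}
This is clear for $k=0$. If it holds for $k$, then Lemma~\ref{step} gives
\[
n_k\psi_{n_k}(s_{k+1})\le2n_k\exp\bigl(-c\,t_kn_k/(2X)\bigr)=X\varepsilon_k .
\]
Since $\chi_{2n}\le\chi_n+n\psi_n$, we get $\chi_{n_{k+1}}(s_{k+1})\le\chi_{n_k}(s_k)+X\varepsilon_k$. This proves \eqref{induct}.

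By monotonicity, $\chi_n(1-\delta/2)\le2X$ for every $n$. One more application of Lemma~\ref{step} yields
\[
\psi_n(1-\delta)\le2\exp\bigl(-c\,\delta\,n/(4X)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{rc}]
The statement for $r<1/2$ follows from Lemma~\ref{thin} and Theorem~\ref{thinned}. The statement for $r=1/2$ is Lemma~\ref{crit}.

Let $r>1/2$. Reversing all spins turns $\Pb_{\beta,r}$ into $\Pb_{\beta,1-r}$, so the size of the $(-)$-cluster of any vertex has an exponential tail. A circuit surrounding $B(0,n)$ passes through a vertex $(k,0)$ with $k>n$. It also meets the negative half of that axis, so it has at least $k$ vertices. By (F6), for some $a>0$ and every $n$,
\[
\Pb_{\beta,r}(\text{there is no infinite $(+)$-cluster})\le\sum_{k>n}2e^{-ak}.
\]
Letting $n\to\infty$ shows that an infinite $(+)$-cluster exists a.s. By translation invariance, $\Theta(\beta,r)>0$.

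All $(-)$-clusters are a.s.\ finite, so by (F6) every ball is surrounded by a $(+)$-circuit. Any two infinite $(+)$-clusters meet a common ball. They then both meet such a circuit, and hence coincide.

Finally, $\Theta(\beta,r)$ vanishes for $r\le1/2$ and is positive for $r>1/2$. So $r_c(\beta)=1/2$.
\end{proof}

\begin{Remark}
Planarity enters only in Lemma~\ref{crit} and in the treatment of $r>1/2$. The exponential tail uses Lemma~\ref{crit} only through the a.s.\ finiteness of $C^+$, with no rate. This is why no crossing estimate for long rectangles is needed at any value of $r$.
\end{Remark}

\end{document}
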